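# Truthful Auctions with Q-Learning Agents: Clocks, Posted Prices, and Revenue

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repeated auctions in which bidders with persistent values bid through Q-learning. Aggarwal, Gupta, Perlroth and Velegkas (2024) showed that a vanishing amount of randomization makes mean-based no-regret learners converge to truthful bidding in every truthful auction. We determine when the same can be done for all tabular Q-learners that meet the classical convergence conditions. We first identify exactly which action profiles these learners can sustain in a finite game. From this we show that a deterministic truthful auction can be made robust to myopic Q-learners if and only if it is *obviously strategy-proof*. It can be made robust to Q-learners with a positive discount factor if and only if it is a *sequential posted-price* mechanism.

Next, we maximize revenue over all mechanisms in which the learners converge, allowing randomization and arbitrary finite message spaces. Against myopic learners, Myerson's revenue can be approached for every product prior if and only if the feasibility constraint is a matroid. Against patient learners, the optimal single-item revenue tends to that of sequential posted prices. Finally, we give a finite-horizon guarantee for myopic learners, with auctioneer regret $\widetilde O(T^{3/4})$ under bandit feedback.

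## 1 Introduction

A truthful auction promises the seller a predictable outcome. Bidding one's value is a dominant strategy, and the auction of Myerson (1981) then earns the optimal revenue. This promise can fail when bids are placed by learning algorithms. Kolumbus and Nisan (2022) found that multiplicative-weights bidders can underbid forever in a second-price auction. Aggarwal et al. (2024) gave a general repair: mix the auction with a small lottery that makes truthful bidding strictly dominant. Every mean-based no-regret learner then converges to its value.

This repair works because a mean-based learner compares all bids against the same sequence of opposing bids. Q-learning, the algorithm at the center of the literature on algorithmic collusion, differs in two ways. It updates only the bid it has just played, so different bids are evaluated against different competition. It also credits a bid with the value of the state that follows, so it responds to rewards and punishments. Either feature can sustain collusion (Banchio and Mantegazza, 2022; Calvano et al., 2020), and strict dominance no longer ensures convergence. This leads to our question: *which auctions make Q-learners bid truthfully, and how much revenue can they earn?*

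We answer it for the whole class of tabular Q-learners with Robbins–Monro step sizes and exploration that is greedy in the limit. The learners may have any finite memory and may overbid. We call a mechanism *robust* if all such learners converge in it to a single outcome determined by the values. The answers are two classes of auctions that were introduced for other reasons.

| Learners | Deterministic truthful auctions that a vanishing lottery repairs | Single-item revenue |
|---|---|---|
| Mean-based no-regret (Aggarwal et al., 2024) | all | Myerson |
| Myopic Q-learners ($\gamma=0$) | exactly the obviously strategy-proof ones | Myerson |
| Forward-looking Q-learners ($\gamma>0$) | exactly sequential posted prices | sequential posted prices, as $\gamma\to1$ on fine grids |

### 1.1 Our Results and Techniques

**An Exact Description of the Long Run.** Consider a learner with discount factor $\gamma$ whose opponents are confined to some sets of actions. Let $c$ be the payoff it can guarantee, $h$ its best possible payoff, and $\overline u(b)$ the best possible payoff of action $b$. The learner must abandon $b$ if
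$$(1-\gamma)\,\overline u(b)+\gamma h<c .$$
Theorem 3.2 shows that iterating this test is exact in every finite game. All Q-learners abandon the eliminated actions, and every surviving profile is played almost all the time by some Q-learners.

**Which Auctions Are Robust.** For $\gamma=0$ the test compares a best case with a worst case, as obvious dominance does. Theorem 4.3 shows that myopic learners can be made truthful exactly in the sealed-bid versions of clock auctions. In effect, the learners run the clock themselves, discarding one bid at a time. If the clock gets stuck, then even memoryless $\varepsilon$-greedy learners can sustain a wrong outcome under every small strictly truthful perturbation (Proposition 4.4).

For every $\gamma>0$, only sequential posted prices remain (Theorem 4.6). These are robust for all discount factors and all memories. When bids are public, every other deterministic auction fails against some patient learners with ordinary harmonic step sizes (Proposition 4.7).

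**Optimal Revenue.** Our upper bounds apply to all robust mechanisms, including randomized and non-truthful ones. Against myopic learners, Myerson's revenue can be approached in every matroid. Every other downward-closed environment has a prior under which an absolute constant is lost in each round (Theorem 5.2). For a single item, we determine the optimal revenue against patient learners up to an error that vanishes as $\gamma\to1$ and the grid is refined, in either order. It is the optimal sequential posted-price revenue (Theorem 5.3).

**A Finite-Horizon Guarantee.** In obviously strategy-proof auctions, memoryless myopic learners with suitable constant parameters become truthful after polynomially many rounds (Theorem 6.1).

Robustness is a worst-case requirement. Our negative results choose the learners' initial tables and, except in Proposition 4.7, their step-size schedules. They do not say that a typical run of Q-learning fails.

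### 1.2 Related Work

We build on the model of Kolumbus and Nisan (2022) and Aggarwal et al. (2024), and we use the staircase lottery of the latter paper. Nisan and Zerah (2026) show that a broad class of learners eliminates iteratively dominated actions. They observe that forward-looking Q-learners lie outside this class, and they pose the control of collusion among such agents as a research direction.

Calvano et al. (2020) observed collusion among Q-learners with memory, and Bertrand et al. (2023) proved it in the prisoner's dilemma. In the simulations of Banchio and Skrzypacz (2022), memoryless Q-learners collude in first-price auctions but not in second-price auctions. Banchio and Mantegazza (2022) explain how memoryless learners sustain dominated actions, and they restore dominant-strategy play by supplying feedback for counterfactual updates. We take the learners' update rule as given and ask what the auction rule alone can achieve.

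The closest earlier work is that of Friedman and Shenker (1998). They call an action *overwhelmed* if its best payoff is below the worst payoff of another action, which is our test at $\gamma=0$. They show that an axiomatic class of "reasonable learners" eliminates such actions iteratively, that serial cost sharing is solved in this way, and that implementation in this sense requires coalitional strategy-proofness. Theorem 3.2(a) at $\gamma=0$ and Lemma 5.1(i) are the counterparts of their results for Q-learning. To our knowledge, the discounted test, its exactness for Q-learning, the two characterizations and the revenue theorems are new.

Obvious strategy-proofness is due to Li (2017), who also related it to clock auctions. For clock auctions see Milgrom and Segal (2020), and for ascending auctions on matroids see Bikhchandani et al. (2011). Pycia and Troyan (2023) obtain sequential posted prices from a stronger notion of simplicity. Their hierarchy is motivated by cognitive limits, and our results recover two of its levels from reinforcement learning. Chawla et al. (2010) study the revenue of sequential posted prices, and Goldberg and Hartline (2005) derive posted prices from resistance to collusion with side payments. The proof of Proposition 4.7 adapts the folk-theorem constructions of Fudenberg and Maskin (1986), Abreu et al. (1994) and Wen (1994).

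## 2 Model

There are $n$ bidders. Bidder $i$ has a value $v_i\in B:=\{0,1/\Delta,\dots,1\}$, which stays fixed while a mechanism is run in rounds $t=1,2,\dots$. The sets of bidders that can be served in one round form a downward-closed family $\mathcal F$ containing all singletons.

A *mechanism* gives each bidder a finite message set $M_i$. It maps a message profile $m$ to a random set in $\mathcal F$ and to payments in $[0,1]$. Each bidder has a message with which it never pays. We write $x_i(m)$ and $p_i(m)$ for the expected allocation and payment, and $u_i(m;v_i)=v_ix_i(m)-p_i(m)$ for the utility. We drop $v_i$ when it is clear.

A *truthful auction* has $M_i=B$, and bidding one's value is a dominant strategy with nonnegative utility. It is *strictly IC* if the value is always the unique best bid. A *deterministic* truthful auction has thresholds $\tau_i(b_{-i})\in B\cup\{\infty\}$: bidder $i$ wins if and only if $b_i\ge\tau_i(b_{-i})$, and then pays $\tau_i(b_{-i})$. The *distance* between two auctions is $\max_{i,b}\big(|x_i(b)-x_i'(b)|+|p_i(b)-p_i'(b)|\big)$.

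**Definition 2.1 (Staircase Mixture).** For a truthful auction $A$ and $q\in(0,1]$, the auction $A_q$ runs $A$ with probability $1-q$. Otherwise it picks a uniformly random bidder and a uniformly random price in $[0,1]$, and sells to that bidder at that price if its bid is at least the price.

The lottery contributes $\frac q{2n}\big(v_i^2-(v_i-b_i)^2\big)$ to the utility of bidder $i$. This does not depend on the other bids, and every untruthful bid lowers it by at least
$$g_q:=\frac{q}{2n\Delta^2}.$$

In each round the bidders draw their messages independently, given the history. Bidder $i$ then observes a reward $r^t\in[-1,1]$ whose conditional mean is $u_i(m^t;v_i)$. This may be its realized or its expected utility.

**Definition 2.2 (Q-Learner).** A Q-learner with discount factor $\gamma\in[0,1)$ has a finite state set $S$ and a table $Q^t:S\times M_i\to\mathbb R$. Let $V^t(s)=\max_bQ^t(s,b)$. In round $t$ the learner is in a state $s^t$, which may be any function of what it has observed, including the round number. It draws a message $b^t$ from a distribution $\pi^t$ and updates one entry:
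$$Q^{t+1}(s^t,b^t)=(1-\alpha^t)\,Q^t(s^t,b^t)+\alpha^t\big[(1-\gamma)r^t+\gamma V^t(s^{t+1})\big].$$
The step size $\alpha^t\in[0,1]$ may depend on the past and on $b^t$. Almost surely:

- **(Q1)** For each state visited infinitely often and each message, the step sizes applied to that entry have an infinite sum and a finite sum of squares.
- **(Q2)** $V^t(s^t)-\sum_b\pi^t(b)Q^t(s^t,b)\to0$.

The learner is *myopic* if $\gamma=0$ and *memoryless* if $|S|=1$.

The factor $1-\gamma$ only rescales the table. Conditions (Q1) and (Q2) are the usual ones under which Q-learning learns to act optimally in a stationary environment (Watkins and Dayan, 1992; Tsitsiklis, 1994; Singh et al., 2000). Condition (Q2) holds for Boltzmann exploration with vanishing temperature. It also holds for *$\varepsilon$-greedy* exploration, which plays uniformly with probability $\varepsilon_t\to0$ and otherwise plays a maximizer of the table.

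**Definition 2.3 (Robustness).** A mechanism is *$\gamma$-robust* if every value profile $v$ has a message profile $m(v)$ with the following property. Whenever the bidders are Q-learners with discount factors at most $\gamma$, almost surely $\pi_i^t(m_i(v))\to1$ for all $i$.

All proofs that do not appear in the main text are in the appendix.

## 3 The Long-Run Behavior of Q-Learners

Fix a mechanism and a value profile $v$. For a nonempty product set $R=\prod_iR_i$ of message profiles, let $\underline u_i(b)$ and $\overline u_i(b)$ be the minimum and maximum of $u_i(b,m_{-i})$ over $m_{-i}\in R_{-i}$. Put
$$c_i(R)=\max_{b\in M_i}\underline u_i(b),\qquad h_i(R)=\max_{b\in M_i}\overline u_i(b).$$

**Definition 3.1 (Viable Messages).** A message $b\in M_i$ is *viable* at $R$ if
$$(1-\gamma)\,\overline u_i(b)+\gamma\,h_i(R)\ \ge\ c_i(R).$$
Let $\Phi(R)$ be the product of the sets of viable messages. The set $R$ is *self-sustaining* if $R\subseteq\Phi(R)$.

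Enlarging $R$ can only raise $\overline u_i$ and $h_i$ and lower $c_i$, so $\Phi$ is monotone. Messages attaining $c_i$ or $h_i$ are always viable. Hence iterating $\Phi$ from $\prod_iM_i$ gives a decreasing sequence that ends at a nonempty fixed point $R^\gamma(v)$. This fixed point contains every self-sustaining set. In a truthful auction the truthful bid is always viable, and $c_i$ and $h_i$ are the smallest and largest truthful utilities.

The idea of the next theorem is that, in the limit, the value of every state lies between $c_i$ and $h_i$. The best that a message can be credited with is therefore its own best reward followed by a state worth $h_i$. Conversely, learners can attain this bound for all surviving messages at once, by evaluating different entries at different times.

**Theorem 3.2 (Exact Long-Run Set).** *Fix a mechanism, a value profile $v$, and $\gamma\in[0,1)$.*

*(a) If the bidders are Q-learners with discount factors at most $\gamma$, then almost surely $\pi_i^t(R_i^\gamma(v))\to1$ for all $i$.*

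*(b) For every $m^*\in R^\gamma(v)$ there are Q-learners with discount factor $\gamma$ such that, with probability at least $0.99$, the fraction of rounds in which they play $m^*$ tends to $1$.*

The proof uses only that the game is finite and its rewards are bounded.

**Corollary 3.3 (Test for Robustness).** *A mechanism is $\gamma$-robust if and only if $R^\gamma(v)$ is a singleton for every $v$. For a truthful auction, this singleton is $\{v\}$.*

*Proof.* Sufficiency is part (a). In a robust mechanism, $m(v)$ is almost surely played with limiting frequency one, by the strong law for martingales. By part (b), every element of $R^\gamma(v)$ then equals $m(v)$. ∎

## 4 Robust Truthful Auctions

**Myopic Learners.** A *question tree* is a binary tree of product sets with root $B^n$ and singleton leaves. At each internal node $R$, one bidder $i$ is questioned, and the two children are obtained by splitting $R_i$ into two nonempty parts.

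**Definition 4.1 (Obvious Strategy-Proofness; Li, 2017).** A truthful auction is *obviously strategy-proof* (OSP) if it has a question tree such that, at every node, all $a,b\in R_i$ in different parts satisfy
$$\min_{b_{-i}\in R_{-i}}u_i(a,b_{-i};a)\ \ge\ \max_{b_{-i}\in R_{-i}}u_i(b,b_{-i};a).$$

**Definition 4.2 (Clock Auction).** A deterministic truthful auction is a *clock auction* if it has a question tree in which every question separates $\ell_i:=\min R_i$ from the rest of $R_i$, and at every node one of the following holds:

- **(C1)** the bid $\ell_i$ loses against every profile in $R_{-i}$;
- **(C2)** the threshold $\tau_i$ is constant on $R_{-i}$.

In case (C1) the bidder's price rises past $\ell_i$ and the bidder may quit. In case (C2) its price is already final. The tree is only a certificate: the auction that is run is still a sealed-bid auction.

**Theorem 4.3 (Myopic Learners and Obvious Strategy-Proofness).** *For a deterministic truthful auction $A$, the following are equivalent.*

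1. *$A_q$ is $0$-robust for every $q\in(0,1]$.*
2. *$A$ is a limit of $0$-robust truthful auctions.*
3. *$A$ is OSP.*
4. *$A$ is a clock auction.*

*Moreover, for every OSP auction $A$, deterministic or not, $A_q$ is $\gamma$-robust whenever $\gamma<g_q$.*

When the clock gets stuck, every remaining bidder can still obtain its best price with its lowest remaining bid, but cannot guarantee that price. No remaining bid can then be ruled out. The next result shows that very simple learners can be caught in this situation.

**Proposition 4.4 (Failure with Memoryless Learners).** *Let $A$ be a deterministic truthful auction that is not a clock auction. There are profiles $v$ and $b^*$, at which $A$ has different outcomes, such that the following holds in every strictly IC auction within distance $1/(4\Delta)$ of $A$. Some memoryless, myopic, $\varepsilon$-greedy Q-learners with values $v$ play $b^*$ with limiting frequency one, with probability at least $0.99$. Their step sizes depend only on the round number and on their own past bids.*

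**Remark 1 (Randomization Can Also Hurt).** The second-price auction with ties broken by index and threshold payments is a clock auction. With ties broken by a fair coin it is not even approximately robust. Take two bidders with $v_1/2<v_2\le v_1$. At the bids $(0,0)$ both earn more than at $v$. So for small $q$, the set $\{0,v_1\}\times\{0,v_2\}$ is self-sustaining in $A_q$, and myopic learners can sustain zero revenue.

**Forward-Looking Learners.** With discounting, even a bid that always loses can inherit the value of a good state. Robustness now requires that some bidder faces no uncertainty at all.

**Definition 4.5 (Sequential Auction).** A truthful auction is *sequential* if the bidders can be approached one at a time, in an order that may depend on the bids seen so far, with the following property. When bidder $i$ is approached, its truthful utility at each value does not depend on the bids of those not yet approached.

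For a deterministic auction, this says that $\min\{\tau_i,1\}$ is determined by the earlier bids. These are the sequential posted-price mechanisms, except that an offer at price $1$, which no bidder gains from, may depend on later bids.

**Theorem 4.6 (Forward-Looking Learners and Posted Prices).** *Let $A$ be a truthful auction.*

*(a) If $A$ is sequential, then $A_q$ is $\gamma$-robust for all $q\in(0,1]$ and all $\gamma<1$.*

*(b) If $A$ is not sequential, then for some $\gamma<1$ it is not a limit of $\gamma$-robust truthful auctions. If $A$ is also deterministic, this holds for every $\gamma\in(0,1)$.*

For patient learners, the failure needs no special step-size schedule.

**Proposition 4.7 (Failure with Harmonic Step Sizes).** *Let $A$ be a deterministic truthful auction that is not sequential, and suppose that bids are published after each round. There is a profile $v$ such that the following holds for every $\gamma$ close enough to $1$ and every strictly IC auction close enough to $A$. There are $\varepsilon$-greedy Q-learners with values $v$ and discount factor $\gamma$ whose state is that of a finite automaton reading the bids, and which use step size $1/(k+k_0)$ for the $k$-th update of each entry. With probability at least $0.99$, they spend a constant fraction of the rounds at bids where the outcome of $A$ differs from its outcome at $v$.*

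## 5 Revenue Maximization: The Asymptotic Case

Let the values be drawn once from a product prior $F$. Define
$$\mathrm{OPT}_\gamma(F)=\sup\ \mathbb E_{v\sim F}\Big[\sum_ip_i(m(v))\Big],$$
where the supremum is over all $\gamma$-robust mechanisms. Let $\mathrm{Mye}(F)$ be the optimal revenue of a truthful auction with rational bidders.

A robust mechanism induces the direct auction that maps $v$ to the outcome of $m(v)$. Write $\tilde u_i(v';a)=u_i(m(v');a)$ and $U_i(v)=\tilde u_i(v;v_i)$. Both of our upper bounds come from the following restrictions on this auction.

**Lemma 5.1 (Structure of Robust Mechanisms).** *The auction induced by a $\gamma$-robust mechanism is truthful, and it has two further properties.*

*(i) For all $v\ne v'$, some bidder $i$ with $v_i\neq v_i'$ has $\tilde u_i(v';v_i)\le U_i(v)$.*

*(ii) Fix the values of a proper subset $D$ of the bidders. Then there is a bidder $i\notin D$ such that, for each of its values, $U_i$ varies by less than $2(1-\gamma)$ as the remaining values vary.*

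In particular, $\mathrm{OPT}_\gamma(F)\le\mathrm{Mye}(F)$. For myopic learners, the feasibility constraint decides whether equality always holds.

**Theorem 5.2 (Matroid Dichotomy).** *If $\mathcal F$ is a matroid, then $\mathrm{OPT}_0(F)=\mathrm{Mye}(F)$ for every product prior $F$, and staircase mixtures of Myerson's auction approach this value. If $\mathcal F$ is not a matroid and $\Delta\ge8$, then some product prior $F$ has $\mathrm{OPT}_0(F)\le\mathrm{Mye}(F)-10^{-3}$.*

We now turn to a single item. Let $\mathrm{SPP}(F)$ be the largest revenue obtained by making take-it-or-leave-it offers, at prices in $B$, to the bidders one at a time. By Lemma 5.1(ii), some bidder's utility is almost independent of the others. We show that its allocation is then almost independent of them as well, so it can be replaced by a random posted price. The argument then recurses.

**Theorem 5.3 (Optimal Revenue against Patient Learners).** *Suppose that one item is sold, and that each marginal of $F$ puts mass at most $\Lambda/\Delta$ on each value, where $\Lambda\ge1$. Then for every $\gamma<1$,*
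$$\mathrm{SPP}(F)\ \le\ \mathrm{OPT}_\gamma(F)\ \le\ \mathrm{SPP}(F)+14\,n\Lambda\Big(\sqrt{1-\gamma}+\frac1\Delta\Big).$$

For example, take two uniform bidders and let $\Delta\to\infty$. The optimal revenue is $5/12$ against myopic learners, and it tends to $25/64$ as $\gamma\to1$.

## 6 Convergence and Revenue over a Finite Horizon

We now consider memoryless, myopic, $\varepsilon$-greedy learners with constant step sizes $\alpha_i>0$, constant exploration rates $\varepsilon_i>0$, and initial tables in $[-1,1]$. They descend one level of the question tree in each epoch.

**Theorem 6.1 (Polynomial-Time Convergence).** *Let $A$ be OSP, and let the learners bid in $A_q$ for $T$ rounds. Let $\delta\in(0,1)$ and suppose that*
$$\varepsilon_i\le\frac{g_q}{16n},\qquad \alpha_i\le\frac{g_q^2}{512\ln(4n(\Delta+1)T/\delta)}\qquad\text{for all }i.$$
*With probability at least $1-\delta$, every bidder's greedy bid equals its value in all rounds $T_0<t\le T$, where*
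$$T_0=O\Big(\frac{n\Delta^2\log(1/g_q)}{\min_i\alpha_i\varepsilon_i}\Big).$$

Set $\delta=1/T$ and $q=\min\{1,(n^5\Delta^8/T)^{1/4}\}$, and let $\alpha_i,\varepsilon_i$ equal their upper bounds. Then $T_0=\widetilde O(n^5\Delta^8/q^3)$. In expectation, the truthful outcome of $A$ is missed in at most
$$T_0+\Big(q+\sum_i\varepsilon_i+\delta\Big)T=\widetilde O\big(n^{5/4}\Delta^2\,T^{3/4}\big)$$
rounds. For a single item this bounds the auctioneer regret of Aggarwal et al. (2024), with $A$ as the benchmark. The exponent $3/4$ is the one they obtain for a fixed auction and full-feedback multiplicative weights.

## 7 Conclusion

A small lottery suffices for mean-based learners in every truthful auction. For Q-learners, the structure of the auction matters: myopic learners need a clock, and forward-looking learners need posted prices. These requirements determine the optimal revenue in matroids against myopic learners and for a single item against patient ones. We leave open the exact value of $\mathrm{OPT}_\gamma$ for intermediate $\gamma$, and the corresponding characterizations for narrower classes, such as memoryless learners with constant step sizes.

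## A Omitted Details from Section 3

Tables are bounded, since every update is a convex combination of rewards and table entries. Call a state *recurrent* if it is visited infinitely often. From some round on, only recurrent states occur. For bidder $i$, let $\rho^t(b)=\mathbb E_{m_{-i}\sim\pi^t_{-i}}u_i(b,m_{-i})$. We need one standard stochastic-approximation fact, which uses only (Q1).

**Lemma A.1 (Tracking).** *Almost surely, the following holds for every recurrent state $s$ and every message $b$. All limit points of $Q^t(s,b)$ lie between the lower and upper limits of*
$$Y^t=(1-\gamma)\rho^t(b)+\gamma V^t(s^{t+1}),$$
*taken along the rounds in which this entry receives a positive step size.*

*Proof.* Let $\beta^t$ be the step size applied to the entry in round $t$, with $\beta^t=0$ if the entry is not used. Given the history and the bidder's own message in round $t$, the term $\beta^t(r^t-\rho^t(b))$ has mean zero and variance at most $4(\beta^t)^2$. By (Q1) and martingale convergence, the tail sums
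$$Z^t=(1-\gamma)\sum_{k\ge t}\beta^k(r^k-\rho^k(b))$$
almost surely exist and tend to $0$. The sequence $X^t=Q^t(s,b)+Z^t$ satisfies
$$X^{t+1}=(1-\beta^t)X^t+\beta^t(Y^t+Z^t).$$
Since $\sum_t\beta^t=\infty$, it is a weighted average of the terms $Y^k+Z^k$ in which any finite initial segment has vanishing weight. ∎

*Proof of Theorem 3.2(a).* It suffices to show that if $\pi_j^t(R_j)\to1$ for all $j$, then $\pi_i^t(\Phi_i(R))\to1$ for all $i$. Fix $i$, let $\gamma_i\le\gamma$ be its discount factor, and write $c=c_i(R)$ and $h=h_i(R)$. Every limit point of $\rho^t(b)$ lies in $[\underline u_i(b),\overline u_i(b)]$.

Let $V^+=\max_s\limsup_tV^t(s)$ and $V^-=\min_s\liminf_tV^t(s)$, where $s$ ranges over the recurrent states. Lemma A.1 gives $V^+\le(1-\gamma_i)h+\gamma_iV^+$. Applied to a message attaining $c$, it gives $V^-\ge(1-\gamma_i)c+\gamma_iV^-$. Hence $c\le V^-\le V^+\le h$.

If $b$ is not viable, then for every recurrent $s$,
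$$\limsup_tQ^t(s,b)\le(1-\gamma_i)\overline u_i(b)+\gamma_ih\le(1-\gamma)\overline u_i(b)+\gamma h<c .$$
So $V^t(s^t)-Q^t(s^t,b)$ is eventually bounded away from zero, and (Q2) forces $\pi_i^t(b)\to0$. ∎

*Proof of Theorem 3.2(b).* Let $R=R^\gamma(v)$. Choose messages $b_i^h$ and $b_i^c$ attaining $h_i(R)$ and $c_i(R)$. Both lie in $\Phi_i(R)=R_i$. Bidder $i$ has the state set $R_i\cup\{\bot\}$. Its *recommended* message is $s$ in a state $s\in R_i$, and $b_i^c$ in the state $\bot$.

*Target tables.* Assign to each entry a test profile in $R_{-i}$ and a successor state.

- The entry $(s,s)$, for $s\in R_i$, gets a profile attaining $\overline u_i(s)$ and the successor $b_i^h$. Put $Q^*(s,s)=(1-\gamma)\overline u_i(s)+\gamma h_i$.
- Every other entry $(s,b)$ gets a profile attaining $\underline u_i(b)$ and the successor $\bot$. Put $Q^*(s,b)=(1-\gamma)\underline u_i(b)+\gamma c_i$.

Entries of the first kind are at least $c_i$ by viability, and entries of the second kind are at most $c_i$. So the recommended message maximizes $Q^*(s,\cdot)$ in every state. Writing $V^*(s)=\max_bQ^*(s,b)$, we have $V^*(b_i^h)=h_i$ and $V^*(\bot)=c_i$. Each entry of $Q^*$ therefore equals $1-\gamma$ times its utility at its test profile, plus $\gamma$ times $V^*$ of its successor.

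*Schedule.* Assign the triples $(i,s,b)$ cyclically to the rounds $1^2,2^2,3^2,\dots$. In a round assigned to $(i,s,b)$, bidder $i$ is in state $s$, and each $j\ne i$ is in the state given by the $j$-th coordinate of the test profile. In the next round bidder $i$ is in the successor state. Whenever no state has been specified, bidder $j$ is in state $m_j^*$.

An entry receives a positive step size only if it is played in a round assigned to it, and the $k$-th such step size is $1/k$. In round $t$ each bidder plays uniformly with probability $t^{-1/2}$. These probabilities have an infinite sum over the rounds assigned to any one triple. So every entry is updated infinitely often, and (Q1) holds.

*Convergence.* Consider first the process in which a bidder that does not explore always plays its recommendation. Along the updates of an entry, $\rho^t(b)$ tends to the utility at the test profile. By Lemma A.1, the number $e=\max_{s,b}\limsup_t|Q^t(s,b)-Q^*(s,b)|$ satisfies $e\le\gamma e$, so $e=0$. Thus the largest amount $d^t$ by which a recommended entry falls short of the value of its state tends to $0$ almost surely. Hence there is a deterministic sequence $\eta_t\to0$ with $\Pr[d^t\le\eta_t\text{ for all }t]\ge0.99$.

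The actual learners, when not exploring, play the recommendation if its entry is within $\eta_t$ of the maximum, and play a maximizer otherwise. They satisfy (Q1) and (Q2) against any opponents. With probability at least $0.99$ they coincide with the first process forever. That process plays $m^*$ outside a set of rounds of density zero. ∎

## B Omitted Details from Section 4

*Proof of Theorem 4.3.* The implication (1)⇒(2) is immediate.

**(4)⇒(3).** Under (C2), the bidder's utility does not depend on $b_{-i}\in R_{-i}$, so the OSP inequality is just truthfulness. Under (C1), a bidder with value above $\ell_i$ gets at least $0$ from the truth and exactly $0$ from $\ell_i$. A bidder with value $\ell_i$ gets $0$ from the truth and at most $0$ from any bid.

**(3)⇒(1), and the last assertion.** Fix $v$. Let $R\ni v$ be a node of the question tree at which $i$ is questioned, and let $b\in R_i$ lie in the part that does not contain $v_i$. The lottery does not depend on the other bids, so in $A_q$ we have
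$$\overline u_i(b)\le c_i(R)-g_q\tag{B.1}$$
and $h_i(R)\le c_i(R)+1-q$. Since $g_q\le q$, for $\gamma<g_q$ we get
$$(1-\gamma)\overline u_i(b)+\gamma h_i(R)\le c_i(R)-g_q+\gamma<c_i(R).$$
So $b$ is not viable at $R$. If $R^\gamma(v)\subseteq R$, then $R^\gamma(v)\subseteq\Phi(R)$ by monotonicity, and therefore $R^\gamma(v)$ lies in the child containing $v$. Descending the tree gives $R^\gamma(v)=\{v\}$.

**(2)⇒(4).** Suppose that $A$ is not a clock auction. Grow a tree by asking any question allowed by (C1) or (C2). This must get stuck at some node $R$. At that node the set $N=\{i:|R_i|\ge2\}$ is nonempty, and for each $i\in N$:

- $R_i=\{\ell_i,\dots,1\}$ with $\ell_i<1$;
- $\tau_i$ is not constant on $R_{-i}$, and its minimum $\tau_i^{\min}$ there is at most $\ell_i$.

Let $v_i=1$ for $i\in N$, and let $v_j$ be the only element of $R_j$ for $j\notin N$. Put $H_i=1-\tau_i^{\min}\ge1/\Delta$. Call $b_{-i}\in R_{-i}$ *good* for $i$ if $\tau_i(b_{-i})=\tau_i^{\min}$, and *bad* otherwise. Both kinds occur. In $A$, every bid in $R_i$ earns $H_i$ against a good profile, and every bid in $B$ earns at most $H_i-1/\Delta$ against a bad one.

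Let $A'$ be a truthful auction within distance $1/(4\Delta)$ of $A$, with utilities $u'$. Then
$$\begin{aligned}u_i'(b,b_{-i})&\ge H_i-\tfrac1{4\Delta}&&\text{if }b\in R_i\text{ and }b_{-i}\text{ is good},\\ u_i'(b,b_{-i})&\le H_i-\tfrac3{4\Delta}&&\text{if }b\in B\text{ and }b_{-i}\text{ is bad}.\end{aligned}\tag{B.2}$$
So in $A'$ every $b\in R_i$ has $\overline u_i(b)>c_i(R)$. The bidders outside $N$ bid truthfully in $R$, so their bids are viable too. Thus $R$ is self-sustaining, and $A'$ is not $0$-robust. ∎

*Proof of Proposition 4.4.* Keep $R$, $N$, $v$ and $H_i$ from the last proof. The outcome of $A$ is not constant on $R$, so we can choose $b^*\in R$ with an outcome different from that at $v$. Let $A'$ be strictly IC and within distance $1/(4\Delta)$ of $A$. Let $I_i$ be the open interval $\big(H_i-\frac3{4\Delta},H_i-\frac1{4\Delta}\big)$.

*A cycle of target tables.* Choose a closed walk $b^*=y^0,y^1,\dots,y^K=b^*$ in $R$. Each step has a *mover* in $N$ and changes at most the mover's bid. Since $R$ is a product set, we can arrange that each $i\in N$ moves at least once against a good profile and at least once against a bad one. Call these steps good and bad.

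To each step $k$ of bidder $i$ assign a number $z_k\in I_i$. Going cyclically through the steps of $i$, these numbers should rise at good steps and fall at bad steps. This is possible because both kinds occur. After step $k$, the target entry of a bid $b\in R_i$ is $z_k+\kappa\,\mathbf 1[b=y_i^k]$. Take $\kappa>0$ so small that all these entries lie in $I_i$ and move in the same direction as $z_k$. By (B.2), each entry then changes at step $k$ by the rule
$$\text{new}=(1-\lambda)\cdot\text{old}+\lambda\,u_i'(b,y^k_{-i})\tag{B.3}$$
for some $\lambda\in(0,1)$ depending on $k$ and $b$.

The other entries have constant targets.

- For $i\in N$ and $b\notin R_i$, fix one bad step $k$ of $i$ and use the target $u_i'(b,y_{-i}^k)$, which lies below $I_i$. This entry is updated only at that step.
- For $j\notin N$, use the target table $u_j'(\cdot,b^*_{-j})$. Its unique maximizer is $v_j$, because $A'$ is strictly IC. Add a step at the profile $b^*$ in which $j$ is the mover.

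These entries satisfy (B.3) with $\lambda=1/2$. After every step, the maximizers of the target tables form the current profile of the walk. They are unique, with some margin $\theta\in(0,1)$.

*The learners.* Start from the target tables and repeat the cycle forever. The $r$-th executed step is a block of $L_r$ rounds, in which all bidders explore at rate $\varepsilon_r=\theta2^{-r}/(16n)$. For each bid that the step updates, the mover uses step size $1-(1-\lambda)^{1/J_r}$ on the first $J_r$ plays of that bid in the block. All other step sizes are zero.

Suppose that all entries are within $\theta/4$ of their targets when the block starts. Then the greedy bids of the non-movers are those of the walk throughout the block. After $J_r$ plays, an entry has changed as in (B.3), with $u_i'$ replaced by a weighted average of $J_r$ rewards. The weights are $O(1/J_r)$, and each reward has conditional mean within $2n\varepsilon_r$ of $u_i'$.

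Choose $J_r\ge2^r$ large, using Azuma's inequality, and then $L_r$ large. Except with probability $0.01\cdot2^{-r}$, every bid is then played at least $J_r$ times, and the block adds at most $\theta2^{-r-2}$ to the error of any entry. By induction, with probability at least $0.99$, all errors at the ends of blocks stay below $\theta/4$.

Exploration alone ensures that almost surely all but finitely many blocks contain $J_r$ plays of every bid. Such a block adds at least $\lambda$ to the sum of the step sizes of each entry it updates. Every block adds $O(1/J_r)$ to the sum of their squares. So (Q1) holds, and (Q2) holds because $\varepsilon_r\to0$.

Finally, insert before each cycle a period with zero step sizes and the exploration rate of the next block. The greedy profile in these periods is $b^*$. Making them long enough gives $b^*$ limiting frequency one. ∎

*Proof of Theorem 4.6.* For a set $D$ of bidders with fixed bids $v_D$, write $N=[n]\setminus D$ and $R=\{v_D\}\times B^N$.

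**(a)** Fix $v$. Let $D$ be the set of bidders approached so far, and let $i$ be the next one. In $A_q$ we have $c_i(R)=h_i(R)$, and every $b\ne v_i$ has $\overline u_i(b)\le h_i(R)-g_q$. So only $v_i$ is viable, for any $\gamma<1$. Induction along the order gives $R^\gamma(v)=\{v\}$.

**(b)** Any attempt to build the order gets stuck. So there are $D$ and $v_D$, with $N\neq\emptyset$, such that each $i\in N$ has a value $v_i$ whose truthful utility varies over $R_{-i}$ by at least some $\omega\in(0,1]$. In a truthful auction within distance $\omega/4$ of $A$, we have $h_i(R)-c_i(R)\ge\omega/2$. Since $\overline u_i(b)\ge h_i(R)-2$, all bids of $i$ are viable when $1-\gamma\le\omega/4$. The bidders in $D$ are truthful. So $R$ is self-sustaining and the auction is not $\gamma$-robust.

If $A$ is deterministic, then $\min\{\tau_i,1\}$ is not constant on $R_{-i}$ for any $i\in N$. Choose instead
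$$v_i=\max_{R_{-i}}\min\{\tau_i,1\}\qquad(i\in N).\tag{B.4}$$
In $A$ we then have $u_i\ge0$ on $R$, $c_i(R)=0$ and $h_i(R)\ge1/\Delta$. In a truthful auction within distance $\delta<\gamma/(2\Delta)$, every bid satisfies
$$(1-\gamma)\overline u_i(b)+\gamma h_i(R)\ge\gamma/\Delta-\delta>\delta\ge c_i(R).$$
Again $R$ is self-sustaining. ∎

*Proof of Proposition 4.7.* Take $R$, $N$ and $v$ as in (B.4). For $i\in N$, the function $u_i$ on $R$ is nonnegative, is not identically zero, has minimum $0$, and is nondecreasing in $b_i$. Group the bidders of $N$ into *classes* whose utilities on $R$ are positive multiples of one another.

*Step 1: each class $C$ has a profile $z^C\in R$ with $u_i(\cdot,z^C_{-i})\equiv0$ for all $i\in C$.* The common utility of the class is nondecreasing in the bid of each member. So by (B.4), each $i\in C$ has a profile $z^i\in R$ in which all members of $C$ bid $0$ and $u_i(\cdot,z^i_{-i})\equiv0$.

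If some $j\in C$ has $\tau_j>0$ throughout $R$, then $z^j$ works, since the utility of the class is zero whenever $j$ bids $0$. Otherwise $\max_Ru_j=v_j>0$ for all $j\in C$, and any $z^i$ works. Indeed, suppose that a deviation of $j\ne i$ from $z^i$ made the utility of the class positive. Then $i$ would win with bid $0$ and get its maximum utility $v_i$. So $j$ would get $v_j$, which means $\tau_j(z^i_{-j})=0$. But then $u_j(z^i)=v_j>0$, a contradiction.

*Step 2: class-specific paths.* Let $e_C$ be the utility of the class $C$, centered and scaled to unit norm under the uniform distribution on $R$. Distinct classes have distinct $e_C$, because all the utilities have minimum $0$. For small $\kappa>0$, let $\mu^C$ be the full-support distribution on $R$ proportional to $1-\kappa e_C$.

Let $w_i^C>0$ be the mean of $u_i$ under $\mu^C$. By the Cauchy–Schwarz inequality, $w_i^C<w_i^{C'}$ whenever $i\in C$ and $C'\ne C$. Perturb the distributions to be rational while keeping these properties. Let $P^C$ be a periodic sequence of profiles with frequencies $\mu^C$, and let $\ell$ be a common period.

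*Step 3: a strict equilibrium.* The automaton starts on one of the paths. If exactly one bidder $i\in N$ departs from the prescribed bid, the automaton prescribes $z^C$ for $L$ rounds, where $C$ is the class of $i$, and then starts $P^C$. Otherwise it advances. It ignores the bidders in $D$, who are always told to bid truthfully.

Fix $i\in C$. Let $W(s)$ be its discounted total utility from state $s$ when everyone complies, and let $W_0$ be this value at the start of $P^C$. A one-round deviation yields at most $1+\gamma^{L+1}W_0$. Choose $L$ so that $(L+1-\ell)w_i^C>1$ for all $C$ and $i\in C$. There are three cases.

- On $P^C$ we have $W(s)\ge\gamma^\ell W_0$. As $\gamma\to1$, $(\gamma^\ell-\gamma^{L+1})W_0\to(L+1-\ell)w_i^C>1$.
- During the punishment of $C$, a deviation yields only $\gamma^{L+1}W_0$ by Step 1. This is less than $\gamma^LW_0\le W(s)$.
- On the path or during the punishment of another class $C'$, we have $W(s)-W_0\to\infty$ as $\gamma\to1$, since $w_i^{C'}>w_i^C$.

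So for $\gamma$ near $1$, every one-round deviation is strictly worse. This remains true in every auction close enough to $A$. If that auction is strictly IC, it also holds for the bidders in $D$.

Fix such an auction. Let $Q^*(s,b)$ be $1-\gamma$ times a bidder's discounted utility from bidding $b$ in state $s$ and then complying, while all others comply. Let $V^*(s)=\max_bQ^*(s,b)$. The prescribed bid is the unique maximizer in every state, with some margin $3\theta>0$.

*Step 4: the learners stay there.* Start from $Q^*$. At the $k$-th visit to a state, explore with probability $\varepsilon_0/\sqrt k$, where $2n\varepsilon_0\le(1-\gamma)\theta/2$. With the stated step sizes, (Q1) and (Q2) hold. After $k$ updates an entry equals
$$\frac{k_0\,Q^*(s,b)+\sum_{j\le k}(X_j+E_j)}{k+k_0}.$$
Here $X_j=(1-\gamma)r+\gamma V^*(s')$ and $E_j=\gamma\big(V(s')-V^*(s')\big)$, where $r$, $s'$ and $V$ are the reward, next state and current value function at the $j$-th update.

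Let $\xi_j$ be $X_j$ minus its conditional mean. For large $k_0$, Azuma's inequality and a union bound show that, with probability at least $0.99$, all entries and all $k$ satisfy $\big|\sum_{j\le k}\xi_j\big|\le(1-\gamma)\theta(k+k_0)/2$.

As long as all entries are within $\theta$ of $Q^*$, the greedy bids are the prescribed ones. The conditional mean of $X_j$ is then within $2n\varepsilon_0$ of $Q^*(s,b)$, and $|E_j|\le\gamma\theta$. So the error after the next update is at most $(1-\gamma)\theta+\gamma\theta=\theta$. By induction this holds forever.

Exploration has density zero, so almost all rounds belong to complete periods of the paths $P^C$. Each period visits every profile in $R$, and the outcome of $A$ is not constant on $R$. ∎

## C Omitted Details from Section 5

*Proof of Lemma 5.1.* At a singleton set, the viable messages are exactly the best responses. Since $\Phi(\{m(v)\})=\{m(v)\}$, the profile $m(v)$ is a Nash equilibrium. Hence $U_i(v)\ge0$, because bidder $i$ has a message with which it never pays. By monotonicity, whenever $R\ni m(v)$, a bidder with value $v_i$ has
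$$m_i(v)\text{ viable at }R,\qquad c_i(R)\le U_i(v)\le h_i(R).\tag{C.1}$$

**(i)** Suppose that the claim fails for $v,v'$. Then $m(v)\neq m(v')$. Let $R_i=\{m_i(v),m_i(v')\}$, and let the true values be $v$. By (C.1), each $m_i(v)$ is viable at $R$, and so is $m_i(v')$ when $v_i=v_i'$. When $v_i\ne v_i'$, we have
$$\overline u_i(m_i(v'))\ge\tilde u_i(v';v_i)>U_i(v)\ge c_i(R).$$
So $R$ is self-sustaining, which contradicts Corollary 3.3. Truthfulness is the case in which $v$ and $v'$ differ in one coordinate.

**(ii)** Suppose that each $i\in N=[n]\setminus D$ has a value $v_i$ at which $U_i$ varies by at least $2(1-\gamma)$. Let $R_i=M_i$ for $i\in N$, and let $R_j=\{m_j(v_D,w):w\in B^N\}$ for $j\in D$. Then $R$ contains every $m(v_D,w)$, so it is not a singleton.

By (C.1), the messages in $R_j$ are viable for $j\in D$, and $h_i(R)-c_i(R)\ge2(1-\gamma)$ for $i\in N$. Since $\overline u_i(b)\ge h_i(R)-2$, all messages of $i\in N$ are viable. Again $R$ is self-sustaining, a contradiction. ∎

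*Proof of Theorem 5.2.* **Matroids.** We use Myerson's theorem for discrete product priors (Myerson, 1981; Elkind, 2007). It gives nondecreasing ironed virtual values $\phi_i:B\to\mathbb R$ with the following property. The auction that serves a feasible set of maximum total virtual value, breaks ties by a fixed priority, and charges thresholds, earns $\mathrm{Mye}(F)$.

In a matroid this auction is greedy. Rank the bidders lexicographically by $(\phi_i(b_i),i)$. Bidder $i$ wins if and only if $\phi_i(b_i)>0$ and $i$ is not spanned by the bidders ranked above it.

We build a clock for it. At a node $R$, among the bidders with $|R_i|\ge2$, question the one with the lowest pair $(\phi_i(\ell_i),i)$. If this bidder bids any $z\le\ell_i$, then all other bidders with $|R_j|\ge2$ rank above it, and the remaining bids are fixed. So whether $z$ wins is the same throughout $R_{-i}$. Either $\ell_i$ always loses, which is (C1), or the least winning bid is constant, which is (C2). By Theorem 4.3, the staircase mixture is $0$-robust, and it earns at least $(1-q)\mathrm{Mye}(F)$.

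**Non-matroids.** A downward-closed family is a matroid if and only if the augmentation axiom holds for all members $I,J$ with $|I\setminus J|=1$ and $|J\setminus I|=2$ (Schrijver, 2003, Theorem 39.1). So after relabeling there are a set $K$ and bidders $1,2,3\notin K$ such that
$$K\cup\{3\},\ K\cup\{1,2\}\in\mathcal F,\qquad K\cup\{1,3\},\ K\cup\{2,3\}\notin\mathcal F .$$

Measure money in units of $\lfloor\Delta/8\rfloor/\Delta\ge1/16$. Members of $K$ have value $8$, bidder $3$ has value $7$, and bidders outside $K\cup\{1,2,3\}$ have value $0$. Bidders $1$ and $2$ independently have values $3,5,7$ with probabilities $\frac12,\frac14,\frac14$. Their virtual values $\phi_i$ are then $1,3,7$. For all other bidders let $\phi_i=v_i$. We denote a profile by $(v_1,v_2)$.

Ignoring bidders of value $0$, the feasible set of maximum virtual value is $K\cup\{1,2\}$ if $\max\{v_1,v_2\}=7$, and $K\cup\{3\}$ otherwise. Every other feasible set has virtual value smaller by at least $1$. Let $\phi^*(v)$ be this maximum. By Myerson's theorem, $\mathrm{Mye}(F)=\mathbb E\,\phi^*(v)$.

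Let $(x,p)$ be the auction induced by a $0$-robust mechanism. For $i\in\{1,2\}$ put
$$W_i(v)=2\sum_{s\in\{3,5\},\ s<v_i}x_i(s,v_{-i}),$$
and put $W_i=0$ for the other bidders. Truthfulness gives $U_i\ge W_i$, and direct computation gives $\mathbb E\,W_i=\mathbb E[(v_i-\phi_i)x_i]$. The revenue loss relative to $\mathrm{Mye}(F)$ is therefore
$$\mathrm{loss}=\mathbb E\Big[\Big(\phi^*-\sum_i\phi_ix_i\Big)+\sum_i(U_i-W_i)\Big].$$
Each bracketed term is nonnegative, and each of the nine profiles has probability at least $1/16$. Put $\sigma=16\cdot\mathrm{loss}$. At every profile we then have $U_i\le W_i+\sigma$, and the allocation to $K\cup\{1,2,3\}$ is the optimal one with probability at least $1-\sigma$.

It follows that
$$U_1(5,5)\le2x_1(3,5)+\sigma\le3\sigma,$$
$$\tilde u_1\big((7,7);5\big)\ge U_1(7,7)-2\ge2x_1(3,7)+2x_1(5,7)-2\ge2-4\sigma .$$
The same bounds hold for bidder $2$. Lemma 5.1(i), applied to the profiles $(5,5)$ and $(7,7)$, gives $2-4\sigma\le3\sigma$. So $\sigma\ge2/7$, and the loss is at least $1/56$ units. This is at least $1/896>10^{-3}$. ∎

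*Proof of Theorem 5.3.* The lower bound follows from Theorem 4.6(a) by letting $q\to0$.

For the upper bound, define $P(\emptyset)=0$ and
$$P(N)=\max_{i\in N}\ \max_{z\in B\cup\{\infty\}}\big\{z\Pr[v_i\ge z]+P(N\setminus\{i\})\Pr[v_i<z]\big\},$$
where the price $z=\infty$ means that no offer is made. Then $P(N)\le1$ and $P([n])=\mathrm{SPP}(F)$. Put $\epsilon=2(1-\gamma)$ and $\theta=14\Lambda(\sqrt{1-\gamma}+1/\Delta)$.

Let $(x,p)$ be the auction induced by a $\gamma$-robust mechanism. We prove the following claim by induction on $|N|$.

*Claim. Fix the values outside $N$, and suppose that $\sum_{j\in N}x_j\le\sigma$ for all values of the bidders in $N$. Then the expected payments of the bidders in $N$ total at most $\sigma P(N)+|N|\theta$.*

The theorem is the case $N=[n]$ and $\sigma=1$. The case $N=\emptyset$ is trivial. Otherwise let $i\in N$ be the bidder given by Lemma 5.1(ii). Write $x(a,s)$, $p(a,s)$ and $U(a,s)$ for its allocation, payment and utility when its value is $a$ and the rest of $N$ has values $s$. Let $y(a)=x(a,\mathbf 0)$, extended by $0$ for $a<0$ and by $1$ for $a>1$. This function is nondecreasing.

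*The allocation barely depends on $s$.* Let $k=\lceil\Delta\sqrt\epsilon\,\rceil$ and $w=k/\Delta$. Truthfulness and Lemma 5.1(ii) give
$$w\,x(a,s)\ge U(a,s)-U(a-w,s)\ge U(a,\mathbf 0)-U(a-w,\mathbf 0)-2\epsilon\ge w\,y(a-w)-2\epsilon,$$
$$w\,x(a,s)\le U(a+w,s)-U(a,s)\le U(a+w,\mathbf 0)-U(a,\mathbf 0)+2\epsilon\le w\,y(a+w)+2\epsilon .$$
When $a-w<0$ or $a+w>1$, the corresponding outer inequality holds trivially. Hence
$$|x(a,s)-y(a)|\le e(a):=y(a+w)-y(a-w)+2\epsilon/w .$$
By telescoping, $\sum_{a\in B}\big(y(a+w)-y(a-w)\big)\le2k$. Therefore
$$\mathbb E\,e(v_i)\le2\Lambda w+2\epsilon/w\le4\Lambda\sqrt\epsilon+2\Lambda/\Delta,$$
which implies $2\,\mathbb E\,e(v_i)+\epsilon\le\theta$.

*Reduction to one bidder.* Since $p=ax-U$, we have $p(a,s)\le p(a,\mathbf 0)+e(a)+\epsilon$. Given $v_i=a$, the other bidders of $N$ receive a total allocation of at most $\sigma-y(a)+e(a)$. Write $P'=P(N\setminus\{i\})$. By induction, the expected payments of $N$ total at most
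$$\mathbb E\big[p(v_i,\mathbf 0)+(\sigma-y(v_i))P'\big]+|N|\theta .\tag{C.2}$$

*A mixture of posted prices.* Let $\nu(z)=y(z)-y(z-1/\Delta)$ for $z\in B$, and let $\nu(\infty)=\sigma-y(1)$. These weights are nonnegative and sum to $\sigma$. Truthfulness gives $p(0,\mathbf 0)\le0$ and $p(z,\mathbf 0)-p(z-1/\Delta,\mathbf 0)\le z\nu(z)$ for $z>0$. So $p(a,\mathbf 0)\le\sum_{z\le a}z\nu(z)$. Also $\sigma-y(a)=\sum_{z>a}\nu(z)$. The expectation in (C.2) is therefore at most
$$\sum_z\nu(z)\big(z\Pr[v_i\ge z]+P'\Pr[v_i<z]\big)\le\sigma P(N).$$
This proves the claim. ∎

## D Omitted Details from Section 6

*Proof of Theorem 6.1.* Write $g=g_q$. Let $J_i=\lceil\ln(16/g)/\alpha_i\rceil$, and divide time into epochs of length $L=\max_i\lceil2(\Delta+1)J_i/\varepsilon_i\rceil$. A question tree has depth at most $n\Delta$, and we take $T_0=n\Delta L$.

After $k$ updates, an entry of bidder $i$ is the sum of two parts. The first is an exponentially weighted average of its initial value and the conditional means of its rewards. The second is the noise term
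$$\sum_{j\le k}\alpha_i(1-\alpha_i)^{k-j}\xi_j,$$
where the $\xi_j$ are martingale differences with $|\xi_j|\le2$. The squared weights sum to at most $\alpha_i$. By Azuma's inequality, the noise exceeds $g/8$ in absolute value with probability at most $2\exp(-g^2/(512\alpha_i))$. A union bound over the entries and over $k\le T$ gives total probability at most $\delta/2$.

In one epoch, each bid of $i$ is explored at least $2J_i$ times in expectation. By a Chernoff bound, it is explored fewer than $J_i$ times with probability at most $e^{-J_i/4}$. Since $J_i\ge1/\alpha_i$, a union bound over the bids and epochs again gives at most $\delta/2$. Assume that none of these events occurs.

We show by induction on $k$ that, from the end of epoch $k$ until round $T$, every profile of greedy bids lies in the depth-$k$ node on the path of $v$. (If the path is shorter, take its leaf.) Let $R$ be that node, and let $i$ be the bidder questioned there.

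From epoch $k+1$ on, the other bidders play outside $R_{-i}$ with probability at most $g/16$ in each round. So the conditional mean reward of any bid $b$ is within $g/8$ of the interval $[\underline u_i(b),\overline u_i(b)]$. After that epoch, the earlier terms of the average have total weight at most $(1-\alpha_i)^{J_i}\le g/16$, so they shift it by at most $g/8$. Adding the noise and using (B.1), every bid $b\in R_i$ in the part not containing $v_i$ satisfies
$$Q^t(b)\le c_i(R)-g+\tfrac{3g}8<c_i(R)-\tfrac{3g}8\le Q^t(v_i).$$
So no such bid is greedy again, which completes the induction. ∎
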